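\documentclass[12pt]{amsart}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand\dfn{\bfseries}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\MMN{{\mathcal M}_N}
\newcommand\calE{{\mathcal E}}
\newcommand\der{\partial}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\cross}{cr}

\begin{document}

\title{The Brauer loop scheme and the wheel condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A.~Knutson and P.~Zinn-Justin proved that the multidegrees of the
  components of the {\dfn Brauer loop scheme} form a solution of the rational
  quantum Knizhnik--Zamolodchikov equation of the Brauer algebra, and that up
  to scale it is the only polynomial solution of its degree.

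  We give a short proof by interpolation. A matrix with two composable
  nonzero entries does not square to zero, and this forces the multidegrees
  to satisfy a {\em wheel condition}. In the relevant degree, a polynomial
  satisfying this condition is determined by its restriction to one
  hyperplane, on which each multidegree is a product of linear factors.
  Both families of exchange relations are then checked on that hyperplane.

  The only geometric computation is that of one tangent space. The
  classification of the top-dimensional components comes out along the way.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

This paper contains a new proof of the main theorem of \cite{KZJ14}. The
scheme is defined in \S\ref{ssec:scheme}, the equation in \S\ref{ssec:qkz},
and the polynomials that link them in \S\ref{ssec:mdeg}. In
\S\ref{ssec:summary} we state the theorem and compare our argument with the
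earlier ones.

\subsection{The Brauer loop scheme}\label{ssec:scheme}
We work over $\CC$. As in \cite{KZJ14}, $N=2n$ is a positive even integer.
Let $R$ be the algebra of upper triangular matrices $(M_{ab})_{a,b\in\ZZ}$
with $M_{a+N,b+N}=M_{ab}$. It contains the shift $S_{ab}=\delta_{a+1,b}$,
and $S^N$ is central. An element of $\MMN:=R/\langle S^N\rangle$ is given by
its entries with $0\le b-a<N$. Let $W\subset\MMN$ be the subspace with zero
diagonal, of dimension $N(N-1)$. The {\dfn Brauer loop scheme} of
\cite{KZJ07} is
\[
  E:=\{M\in W : M^2=0 \text{ in }\MMN\}.
\]

A {\dfn link pattern} is a fixed-point-free involution $\pi$ of
$\{1,\ldots,N\}$. We also regard it as the set of its $n$ {\dfn chords}
$(a,b)$, where $a<b=\pi(a)$, and call $a$ and $b$ the left and right
endpoints. Chords $(a,a')$ and $(b,b')$ {\dfn cross} if $a<b<a'<b'$, and
$\cross(\pi)$ is the number of crossings.

The top-dimensional components $E_\pi$ of $E$ are indexed by link patterns
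\cite{KZJ07}. The label is read off from the functions
\[
  \lambda_a(M):=\sum_{a<b<a+N}M_{ab}M_{b,a+N},\qquad a=1,\ldots,N:
\]
at a generic point of $E_\pi$, one has $\lambda_a=\lambda_b$ exactly when
$b\in\{a,\pi(a)\}$. We will not assume this classification; it is reproved in
Proposition~\ref{prop:components}. (Rothbach \cite{Ro10} showed that $E$ is
equidimensional, so the $E_\pi$ are all of its components. Our proof does
not use this.)

\subsection{The Brauer \texorpdfstring{$q$}{q}KZ equation}\label{ssec:qkz}
Our polynomials lie in $\CC[A,B,z_1,\ldots,z_N]$. Put
\[
  C:=A+B,\qquad \epsilon:=A-B,\qquad
  \beta:=\frac{2(A-\epsilon)}{2A-\epsilon}=\frac{2B}{C},\qquad d:=2n(n-1).
\]
Define $z_a$ for all $a\in\ZZ$ by $z_{a+N}=z_a+\epsilon$, and let
\[
  \ell_{ab}:=A+z_a-z_b,\qquad\text{so that}\qquad \ell_{ab}+\ell_{b,a+N}=C.
\]
For $1\le i<N$ let $u_i:=z_i-z_{i+1}$, let $\tau_i$ exchange $z_i$ and
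$z_{i+1}$, and let $\der_i:=u_i^{-1}(1-\tau_i)$. Let $\sigma$ be the
substitution $z_a\mapsto z_{a+1}$.

The generators $f_i,e_i$ of the Brauer algebra act on linear combinations of
link patterns. The first is conjugation by the transposition $(i,i+1)$. The
second multiplies $\pi$ by $\beta$ if $\pi(i)=i+1$; otherwise it reconnects
$\pi$, joining $i$ to $i+1$ and $\pi(i)$ to $\pi(i+1)$. Let $r$ be
conjugation by the cycle $(1\,2\cdots N)$. Since $1-\beta/2=A/C$, the
$R$-matrix of \cite[\S4.1]{KZJ14} is
\[
  \check R_i(u)=\frac{C(A-u)+Cu\,e_i+u(A-u)f_i}{(A+u)(C-u)}.
\]
The {\dfn $q$KZ equation} for a vector $\Phi=\sum_\pi\Phi_\pi\,\pi$ is the
system
\[
  \check R_i(u_i)\Phi=\tau_i\Phi\quad(1\le i<N),\qquad r^{-1}\Phi=\sigma\Phi.
\]
Write $u=u_i$. Using $C(A-u)+Cu\beta+u(A-u)=(A+u)(C-u)$, its components are
\begin{align}
  (A+u)(C-u)\,\tau_i\Phi_\pi&=(A-u)\big(C\Phi_\pi+u\,\Phi_{f_i\pi}\big)
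  &&\text{if }\pi(i)\ne i+1,\label{eqn:f}\\
  (A+u)(C-u)(\tau_i\Phi_\pi-\Phi_\pi)
  &=Cu\sum_{\rho\ne\pi,\ e_i\rho=\pi}\Phi_\rho
  &&\text{if }\pi(i)=i+1,\label{eqn:e}\\
  \sigma\Phi_\pi&=\Phi_{r\pi}.\label{eqn:rot}
\end{align}
We call \eqref{eqn:f} the {\dfn $f_i$ equation} and \eqref{eqn:e} the
{\dfn $e_i$ equation}.

\subsection{The torus action and multidegrees}\label{ssec:mdeg}
Let $T$ be the torus whose weight lattice has basis $A,B,z_1,\ldots,z_N$, so
that our polynomials are functions on its Lie algebra $\mathfrak t$. It acts
on $W$, with weight $\ell_{ab}$ on the entry $M_{ab}$. The equations of $E$
are homogeneous and $T$ is connected, so $T$ preserves each component of $E$.

The {\dfn multidegree} $\mdeg Z$ of a closed $T$-invariant subvariety
$Z\subseteq W$ is its class in $H_T^*(W)=\ZZ[A,B,z_1,\ldots,z_N]$; see
\cite{Br97,MS04}. It is homogeneous, of degree the codimension of $Z$. It is
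nonzero, since at $A=B=1$, $z_1=\cdots=z_N=0$ it becomes the degree of the
cone $Z$. Let
\[
  \Psi_\pi:=\mdeg E_\pi,\qquad \Psi:=\sum_\pi\Psi_\pi\,\pi .
\]

\subsection{Summary of results}\label{ssec:summary}

\begin{Theorem}\label{thm:main}
  The vector $\Psi$ solves the $q$KZ equation. Its entries are homogeneous
  of degree $d$ with integer coefficients, and for the link pattern $\pi_0$
  with chords $(a,a+n)$,
  \begin{equation}\label{eqn:base}
    \Psi_{\pi_0}=\prod_{a=1}^N\ \prod_{b=a+1}^{a+n-1}(A+z_a-z_b).
  \end{equation}
  Every polynomial solution lies in $\CC[A,B]\,\Psi$. In particular, $\Psi$
  is the only solution of degree $d$ normalized by \eqref{eqn:base}.
\end{Theorem}

This contains Theorems 8 and 9 of \cite{KZJ14}: the existence and uniqueness
of the solution of degree $d$, and its identification with the multidegrees.

The proof of Knutson and Zinn-Justin extends the case $A=B$ of
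\cite{DFZJ06,KZJ07}, and has two halves. The algebraic half generates a
solution from \eqref{eqn:base} by divided difference operators. To see that
it is well defined they determine a stabilizer in a groupoid inside the
affine Weyl group, and they reduce the $e_i$ equation to an explicit product
identity. The geometric half sweeps $E_\pi$ by a copy of $GL_2$ and cuts the
result with a quadric. This requires the degree of the sweeping map and the
components of the intersection with their multiplicities, and it builds on
the description of $E$ obtained in \cite{KZJ07} from Melnikov's
classification of Borel orbits. The later work of Ponsaing and Zinn-Justin
\cite{PZJ16}, which covers the periodic case along with several others, also
proceeds by analyzing the action of rank one subgroups.

None of these steps is needed here. Instead we characterize each $\Psi_\pi$
separately. A {\dfn wheel} is a subspace of $\mathfrak t$ of the form
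\[
  \{\ell_{ab}=\ell_{bc}=0\},\qquad a<b<c<a+N,
\]
and a {\dfn wheel polynomial} is one that vanishes on every wheel. Let
\begin{equation}\label{eqn:Pi}
  \Pi_\pi:=(-1)^{\cross(\pi)}
  \prod_{\substack{1\le a<b\le N\\ (a,b)\notin\pi}}\ell_{ab}.
\end{equation}
It has degree $\binom N2-n=d$.

\begin{Theorem}\label{thm:wheel}
  The multidegree $\Psi_\pi$ is the unique wheel polynomial of degree at most
  $d$ that is congruent to $\Pi_\pi$ modulo $C$.
\end{Theorem}

We prove the uniqueness in \S\ref{sec:wheel} and the rest of
Theorem~\ref{thm:wheel} in \S\ref{sec:geom}. Theorem~\ref{thm:main} is deduced
in \S\ref{sec:qkz}.

Several ideas are borrowed. Wheel conditions combined with evaluation at
special points are a standard tool for {\em noncrossing\/} loops
\cite{Pa06,DFZJ07}. That wheel conditions can be read off from points missing
from a variety is known for commuting varieties and their relatives
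\cite{Zh19,Gu26}; see also \cite{GZJ21}. Determining equivariant classes by
restriction to stabilizers is Rim\'anyi's method \cite{Ri01}. The case
$A=B=0$ of the congruence $\Psi_\pi\equiv\Pi_\pi$ is \cite[Lemma 2]{DFZJ06},
which is revisited geometrically in \cite[\S3.3]{KZJ14}. What we add is that
on the larger subspace $A+B=0$, these restrictions determine everything.
Smaller debts are noted where they occur.

\section{Wheel polynomials of low degree}\label{sec:wheel}

This section involves no geometry.

\subsection{The specialization \texorpdfstring{$A+B=0$}{A+B=0}}
Write $\bar P\in\CC[A,z_1,\ldots,z_N]$ for the result of setting $B=-A$ in
$P$. A {\dfn pair} is a $p=(a,b)$ with $1\le a<b\le N$, and we write
$\ell_p=\ell_{ab}$. For a link pattern $\pi$ let
\[
  L_\pi:=\{C=0,\ \ell_p=0\text{ for all }p\in\pi\}\subset\mathfrak t .
\]
If $p\notin\pi$ then $\ell_p$ is not identically zero on $L_\pi$. Hence
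\begin{equation}\label{eqn:diag}
  \Pi_\rho|_{L_\pi}\ne0\quad\Longleftrightarrow\quad\rho=\pi .
\end{equation}

\begin{Lemma}\label{lem:matchings}
  Let $P$ be a polynomial of total degree at most $d$ in $A,z_1,\ldots,z_N$
  and possibly some extra variables. Suppose that $P$ vanishes on
  $\{\ell_p=\ell_{p'}=0\}$ whenever the pairs $p\ne p'$ have an element in
  common. Then $P=\sum_\pi\kappa_\pi\Pi_\pi$ with $\kappa_\pi\in\CC$.
\end{Lemma}

\begin{proof}
  We use induction on $n$. If $n=1$, then $P$ is constant and $\Pi_\pi=1$.

  Fix a pair $p=(a,b)$, and restrict to $\ell_p=0$ by substituting
  $z_b=z_a+A$. For $k\ne a,b$, the forms attached to the pairs joining $k$ to
  $a$ and to $b$ become, up to sign,
  \[
    z_a-z_k+mA\qquad\text{and}\qquad z_a-z_k+(m+1)A,
  \]
  where $m=-1,0,1$ according as $k<a$, $a<k<b$ or $b<k$. These $2(N-2)$
  forms are pairwise nonproportional, and each divides the restriction of
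  $P$. The quotient by their product has degree at most
  $d-2(N-2)=2(n-1)(n-2)$. Every factor removed involves $z_a$, so the
  quotient satisfies the vanishing hypothesis for the other $N-2$ indices,
  with $z_a$ as an extra variable. By induction,
  \[
    P\equiv\sum_{\pi\ni p}\kappa_{\pi,p}\,\Pi_\pi\pmod{\ell_p},
    \qquad\kappa_{\pi,p}\in\CC .
  \]
  Restricting to $L_\pi$ and using \eqref{eqn:diag}, we see that
  $\kappa_{\pi,p}$ has the same value $\kappa_\pi$ for all $p\in\pi$. As
  $\ell_p$ divides $\Pi_\pi$ for $p\notin\pi$, the difference
  $P-\sum_\pi\kappa_\pi\Pi_\pi$ is divisible by every $\ell_p$. There are
  $\binom N2>d$ of these, so it is zero.
\end{proof}

\begin{Proposition}\label{prop:interp}
  Let $P$ be a wheel polynomial of degree at most $d$.
  \begin{enumerate}
  \item $\bar P$ is a $\CC$-linear combination of the $\Pi_\pi$.
  \item If $P$ vanishes on every $L_\pi$, for instance if $C$ divides $P$,
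    then $P=0$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  Take two pairs with a common element $b$. Lift their other elements modulo
  $N$ to integers $c<c'$ between $b$ and $b+N$, and put $a=c'-N$. Then
  $a<b<c<a+N$, and modulo $C$ the forms of the two pairs are $\pm\ell_{ab}$
  and $\pm\ell_{bc}$. So Lemma~\ref{lem:matchings} applies to $\bar P$, which
  proves (1).

  Suppose $P\ne0$, and write $P=C^kQ$ with $\bar Q\ne0$. Since $C$ is not
  identically zero on any wheel, $Q$ is a wheel polynomial. By (1), $\bar Q$
  is a nonzero combination of the $\Pi_\pi$. It thus has degree $d$, forcing
  $k=0$, and by \eqref{eqn:diag} it is nonzero on some $L_\pi$.
\end{proof}

\subsection{Divided differences}
The denominator of the $R$-matrix is just the factor needed for $\der_i$ to
preserve the wheel condition.

\begin{Lemma}\label{lem:divdiff}
  Let $u=u_i$, and let $g$ be a polynomial such that $(A+u)g$ is a wheel
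  polynomial. Then $(A+u)(C-u)\,\der_ig$ is a wheel polynomial.
\end{Lemma}

\begin{proof}
  Consider the wheel given by $a<b<c<a+N$. If $i$ and $i+1$ both occur among
  $a,b,c$ modulo $N$, then up to translation by a multiple of $N$, $(i,i+1)$
  is one of $(a,b)$, $(b,c)$, $(c,a+N)$. In the first two cases $A+u$
  vanishes on the wheel, and in the third $C-u=\ell_{ab}+\ell_{bc}$ does.

  The remaining wheels are permuted by $\tau_i$. On each of them $z_i$ or
  $z_{i+1}$ is unconstrained, so neither $A+u$ nor $u$ is identically zero.
  Therefore $g$ vanishes on all of them, hence so does $\tau_ig$, hence so
  does $\der_ig$.
\end{proof}

\section{Specialization of the multidegrees}\label{sec:geom}

\subsection{Restricting to the stabilizer of a point}
For $M\in W$, let $L(M)\subseteq\mathfrak t$ be the subspace where the
weights of the nonzero entries of $M$ vanish. The next lemma is standard
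(compare \cite[\S3.2]{KZJ14}).

\begin{Lemma}\label{lem:restrict}
  Let $Z\subseteq W$ be a closed $T$-invariant subvariety, and $M\in W$.
  \begin{enumerate}
  \item If $M\notin Z$, then $\mdeg Z$ vanishes on $L(M)$.
  \item If $M$ is a smooth point of $Z$, and $W=T_MZ\oplus W'$ for a
    coordinate subspace $W'$, then $\mdeg Z$ agrees on $L(M)$ with the
    product of the weights of $W'$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The identity component $T'$ of the stabilizer of $M$ is a torus with Lie
  algebra $L(M)$. The restriction of $\mdeg Z$ to $L(M)$ is the class of $Z$
  in $H^*_{T'}(W)$. Since $W$ contracts $T'$-equivariantly onto $M$, we may
  compute this class by pulling it back to $M$. It vanishes on
  $W\setminus Z$, which gives (1). On the smooth locus of $Z$ it restricts to
  the Euler class of the normal bundle, which gives (2).
\end{proof}

\begin{Lemma}\label{lem:wheel}
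  The multidegree of any irreducible component of $E$ is a wheel polynomial.
\end{Lemma}

\begin{proof}
  Given $a<b<c<a+N$, let $M\in W$ have entries $M_{ab}=M_{bc}=1$, extended
  periodically, and no others. Then $(M^2)_{ac}=1$, so $M\notin E$. Apply
  Lemma~\ref{lem:restrict}(1).
\end{proof}

\subsection{The components of top dimension}\label{ssec:components}
Fix a link pattern $\pi$, and read its arguments modulo $N$. For $a\in\ZZ$,
let $a^+$ be the least integer greater than $a$ that is congruent to
$\pi(a)$. Then $a^{++}=a+N$, and $a\mapsto a^+$ has inverse
$a\mapsto a^-:=a^+-N$.

Let $Y_\pi\subseteq E$ be the $N$-dimensional space of matrices supported on
the entries $(a,a^+)$. The group $G$ of units of $\MMN$ is connected, and acts
on $E$ by conjugation. Following \cite[\S3]{KZJ07}, we take as our definition
the irreducible variety
\[
  E_\pi:=\overline{G\cdot Y_\pi}.
\]
Number the chords of $\pi$ from $1$ to $n$, and let $t_a$ be the number of
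the chord through $a$. Let $M_\pi\in Y_\pi$ have $(a,a^+)$ entry $t_a$. Note
that $L(M_\pi)=L_\pi$.

Finally, let $W_\pi\subseteq W$ be the coordinate subspace on the set of
entries
\[
  I_\pi:=\{(a,b): a<b<a^+\}.
\]
Each chord contributes $N-2$ entries per period, so $\dim W_\pi=n(N-2)=d$.
Also $\dim W-d=N+d=2n^2$.

The following is a condensed form of the tangent space computation in
\cite[\S3.2]{KZJ07}.

\begin{Lemma}\label{lem:tangent}
  Fix a sign. If $X\in W_\pi$ and $(M_\pi X\pm XM_\pi)_{a^-,b}=0$ for all
  $(a,b)\in I_\pi$, then $X=0$.
\end{Lemma}

\begin{proof}
  These entries are defined in $\MMN$, because $a^-<b<a^-+N$. The equations
  read
  \[
    t_aX_{ab}\pm t_bX_{a^-b^-}=0,\qquad (a,b)\in I_\pi .
  \]
  If $(a^-,b^-)\notin I_\pi$, this says $X_{ab}=0$. Otherwise we also have
  $t_aX_{a^-b^-}\pm t_bX_{ab}=0$, so $(t_a^2-t_b^2)X_{ab}=0$. As $a<b<a^+$,
  the points $a$ and $b$ are on different chords, and again $X_{ab}=0$.
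\end{proof}

\begin{Proposition}\label{prop:components}
  The $E_\pi$ are the top-dimensional components of $E$, labeled as in
  \S\ref{ssec:scheme}, and have codimension $d$ in $W$. The point $M_\rho$
  lies on $E_\pi$ only if $\rho=\pi$. Moreover $E_\pi$ is smooth at $M_\pi$,
  with $W=T_{M_\pi}E_\pi\oplus W_\pi$.
\end{Proposition}

\begin{proof}
  A tangent vector $X$ to $E$ at $M_\pi$ satisfies $M_\pi X+XM_\pi=0$. By
  Lemma~\ref{lem:tangent} with the plus sign, $T_{M_\pi}E\cap W_\pi=0$, so
  $\dim T_{M_\pi}E\le 2n^2$.

  The differential at $(1,M_\pi)$ of the action map $G\times Y_\pi\to W$ has
  image containing $Y_\pi+[M_\pi,W_\pi]$. The entries $(a^-,b)$ with
  $(a,b)\in I_\pi$ vanish on $Y_\pi$. So by Lemma~\ref{lem:tangent} with the
  minus sign, this sum has dimension $N+d$, and $\dim E_\pi\ge2n^2$.

  Hence $E$ is smooth of dimension $2n^2$ at $M_\pi$, the variety $E_\pi$ is
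  the only component through that point, and $W_\pi$ is complementary to its
  tangent space.

  A lift to $R$ of a point $M\in E$ has square $QS^N$, where $Q\in R$ has
  diagonal entries $\lambda_a(M)$. Conjugation in $R$ does not change the
  diagonal of $Q$, so the $\lambda_a$ are $G$-invariant on $E$. The equations
  $\lambda_a=\lambda_{\pi(a)}$ hold on $Y_\pi$, and therefore on $E_\pi$. Since
  $\lambda_a(M_\pi)=t_a^2$, no other equality $\lambda_a=\lambda_b$ holds at
  $M_\pi$. This gives the labeling, and shows that $M_\rho\notin E_\pi$ for
  $\rho\ne\pi$.

  Now let $Z$ be any component of $E$ of dimension at least $2n^2$. By
  Lemma~\ref{lem:wheel}, $\mdeg Z$ is a nonzero wheel polynomial of degree at
  most $d$. By Proposition~\ref{prop:interp}(2) it is nonzero on some
  $L_\pi$. Then $M_\pi\in Z$ by Lemma~\ref{lem:restrict}(1), and $Z=E_\pi$.
\end{proof}

\subsection{Application to the polynomials
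  \texorpdfstring{$\Psi_\pi$}{Psi}}

\begin{proof}[Proof of Theorem~\ref{thm:wheel}]
  We know that $\Psi_\pi$ is a wheel polynomial of degree $d$, and uniqueness
  is Proposition~\ref{prop:interp}(2). By Proposition~\ref{prop:components}
  and Lemma~\ref{lem:restrict}, $\Psi_\pi$ vanishes on $L_\rho$ for
  $\rho\ne\pi$, and
  \[
    \Psi_\pi=\prod_{a=1}^N\ \prod_{a<b<a^+}\ell_{ab}\qquad\text{on }L_\pi .
  \]
  By Proposition~\ref{prop:interp}(1) and \eqref{eqn:diag}, it remains to see
  that this product equals $\Pi_\pi$ on $L_\pi$.

  On $L_\pi$ we have $\ell_{a^+b^+}=\ell_{ab}$ and $\ell_{b,a+N}=-\ell_{ab}$.
  Two chords $(a,a')$, $(b,b')$ with $a<b$ contribute four factors, which
  these rules rewrite as follows:
  \begin{align*}
    a<a'<b<b'&:&
    \ell_{a'b}\,\ell_{a'b'}\,\ell_{b',a+N}\,\ell_{b',a'+N}
    &=\phantom{-}\ell_{a'b}\,\ell_{ab}\,\ell_{ab'}\,\ell_{a'b'},\\
    a<b<b'<a'&:&
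    \ell_{ab}\,\ell_{ab'}\,\ell_{b'a'}\,\ell_{b',a+N}
    &=\phantom{-}\ell_{ab}\,\ell_{ab'}\,\ell_{b'a'}\,\ell_{ba'},\\
    a<b<a'<b'&:&
    \ell_{ab}\,\ell_{ba'}\,\ell_{a'b'}\,\ell_{b',a+N}
    &=-\ell_{ab}\,\ell_{ba'}\,\ell_{a'b'}\,\ell_{ab'}.
  \end{align*}
  On the right are the four pairs joining the two chords, with a minus sign
  exactly when the chords cross. Their product is \eqref{eqn:Pi}.
\end{proof}

Three more properties are immediate from the description of $E_\pi$.

\begin{Lemma}\label{lem:easy}
  The vector $\Psi$ satisfies \eqref{eqn:rot} and \eqref{eqn:base}. If
  $\pi(i)\ne i+1$, then $\ell_{i,i+1}=A+u_i$ divides $\Psi_\pi$.
\end{Lemma}

\begin{proof}
  Shifting both indices by $1$ is an automorphism of $\MMN$. It takes $E_\pi$
  to $E_{r\pi}$ and acts on weights by $\sigma$, whence \eqref{eqn:rot}.

  The coordinate subspace $\{M_{ab}=0\text{ for }b-a<n\}$ lies in $E$, has
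  dimension $2n^2$, and contains $M_{\pi_0}$. So it is $E_{\pi_0}$, whence
  \eqref{eqn:base}.

  Conjugation by $G$ only rescales the entry $M_{i,i+1}$ of an element of
  $W$. If $\pi(i)\ne i+1$, this entry vanishes on $Y_\pi$ and so on $E_\pi$.
  Apply Lemma~\ref{lem:restrict}(1) to the element of $W$ whose only nonzero
  coordinate is $M_{i,i+1}=1$.
\end{proof}

\noindent{\em Example.} For $N=4$, the polynomials
\[
  \ell_{12}\ell_{23}\ell_{34}\ell_{45}
  \qquad\text{and}\qquad
  \ell_{23}\ell_{45}\,(\ell_{13}\ell_{46}+C\ell_{34})
\]
vanish on all twelve wheels. Modulo $C$ they are
$-\ell_{12}\ell_{23}\ell_{34}\ell_{14}$ and
$\ell_{23}\ell_{14}\ell_{13}\ell_{24}$. So they are $\Psi_{(13)(24)}$ and
$\Psi_{(12)(34)}$, in agreement with \cite[\S3.3]{KZJ14}.

\section{Solution of the Brauer \texorpdfstring{$q$}{q}KZ equation}
\label{sec:qkz}

To prove Theorem~\ref{thm:main} we must still check \eqref{eqn:f} and
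\eqref{eqn:e} for $\Psi$, and determine all polynomial solutions. Each part
starts from the behavior of $\Pi_\pi$ under $\tau_i$:
\begin{equation}\label{eqn:tauPi}
  \begin{aligned}
    (A+u_i)\,\tau_i\Pi_\pi&=-(A-u_i)\,\Pi_{f_i\pi}
    &\qquad&\text{if }\pi(i)\ne i+1,\\
    \tau_i\Pi_\pi&=\Pi_\pi&&\text{if }\pi(i)=i+1.
  \end{aligned}
\end{equation}
Indeed, $\tau_i$ sends $\ell_{i,i+1}=A+u_i$ to $A-u_i$, and permutes the forms
$\ell_p$ of all other pairs. In the first case $f_i$ creates or removes
exactly one crossing. Note that \eqref{eqn:tauPi} is what \eqref{eqn:f} and
\eqref{eqn:e} become at $C=0$.

\subsection{The \texorpdfstring{$f_i$}{fi} equation}
Let $\pi(i)\ne i+1$ and $u=u_i$. Dividing by $u(A-u)$, we rewrite
\eqref{eqn:f} for $\Psi$ as
\begin{equation}\label{eqn:f2}
  \Psi_\pi+\Psi_{f_i\pi}+(A+u)(C-u)\,\der_i\frac{\Psi_\pi}{A+u}=0 .
\end{equation}
By Lemmas~\ref{lem:easy} and~\ref{lem:divdiff}, the left side is a wheel
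polynomial of degree at most $d$. By Theorem~\ref{thm:wheel} and
\eqref{eqn:tauPi}, it is divisible by $C$. So it is zero by
Proposition~\ref{prop:interp}(2).

\subsection{The \texorpdfstring{$e_i$}{ei} equation}
If $N=2$ then $\Psi_\pi=1$ and there is nothing to check, so let $N\ge4$. By
\eqref{eqn:rot}, applying $\sigma$ turns the $e_i$ equation for $\pi$ into the
$e_{i+1}$ equation for $r\pi$. So we may take $i=1$, and write $u=u_1$.

In this subsection $\pi$ always denotes a link pattern with $\pi(1)=2$. Let
$\calE(\pi):=\{\rho\ne\pi: e_1\rho=\pi\}$ and
\[
  D_\pi:=-(A+u)(C-u)\,\der_1\Psi_\pi-C\sum_{\rho\in\calE(\pi)}\Psi_\rho .
\]
The $e_1$ equation says that $uD_\pi=0$. By Lemma~\ref{lem:divdiff}, $D_\pi$
is a wheel polynomial, and since $\der_1\Pi_\pi=0$ it is divisible by $C$.
Thus
\[
  F_\pi:=D_\pi/C
\]
is a wheel polynomial of degree at most $d$. We will find enough linear
factors of $\bar F_\pi$ to make it vanish on every $L_\rho$. The symmetry in
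the second step below and the commutation in the third are taken from the
proof of \cite[Theorem 2]{DFZJ06}.

\smallskip
{\em The factor $\ell_{23}$.}
Let $x=\pi(3)$. The link pattern $\pi':=f_2\pi$ has chords $(1,3),(2,x)$, and
$\pi'':=f_1\pi'$ has chords $(2,3),(1,x)$. The latter is the only element of
$\calE(\pi)$ with the chord $(2,3)$. So by Lemma~\ref{lem:easy}, the definition
of $D_\pi$ and the $f_1$ equation for $\pi'$ give, modulo $\ell_{23}$,
\begin{align}
  uD_\pi&\equiv(A+u)(C-u)\,\tau_1\Psi_\pi-Cu\,\Psi_{\pi''},\label{eqn:c1}\\
  (A+u)(C-u)\,\tau_1\Psi_{\pi'}&\equiv(A-u)\,u\,\Psi_{\pi''}.\label{eqn:c2}
\end{align}
Also $\ell_{12}$ divides $\Psi_{\pi'}$, so $\ell_{13}$ divides
$\tau_2\Psi_{\pi'}$. The $f_2$ equation for $\pi'$ then shows that $\ell_{13}$
divides $C\Psi_{\pi'}+(z_2-z_3)\Psi_\pi$. Apply $\tau_1$, and use
$z_1-z_3\equiv u-A$ modulo $\ell_{23}$, to get
\begin{equation}\label{eqn:c3}
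  (A-u)\,\tau_1\Psi_\pi\equiv C\,\tau_1\Psi_{\pi'}\pmod{\ell_{23}}.
\end{equation}
Multiplying \eqref{eqn:c1} by $A-u$ and substituting \eqref{eqn:c3}, then
\eqref{eqn:c2}, gives $(A-u)uD_\pi\equiv0$. So $\ell_{23}$ divides $D_\pi$.

\smallskip
{\em The factors $\ell_{12}$ and $\ell_{13}$.}
The set $\calE(\pi)$ splits into couples $\{\rho,f_1\rho\}$, with
$\rho(1)\ne2$. Applying \eqref{eqn:f2} to each couple shows that
$D_\pi=(A+u)(C-u)\,\der_1h$ for some polynomial $h$. Now $\der_1h$ is
symmetric in $z_1,z_2$ and divisible by $\ell_{23}$, so it is divisible by
$\ell_{13}$. As $A+u=\ell_{12}$, the forms $\ell_{12},\ell_{13},\ell_{23}$ all
divide $D_\pi$. Hence they divide $F_\pi$ and $\bar F_\pi$.

\smallskip
{\em Moving the factors.}
Let $3\le j<N$ with $\pi(j)\ne j+1$. Then $\rho(j)\ne j+1$ for all
$\rho\in\calE(\pi)$, and $\calE(f_j\pi)=f_j\,\calE(\pi)$. Moreover $\tau_j$ and
multiplication by $u_j$ commute with $\der_1$ and multiplication by $u$.
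So $F_\pi$ and $F_{f_j\pi}$ inherit the $f_j$ equations from $\Psi$. At $C=0$,
the one for $f_j\pi$ reads
\begin{equation}\label{eqn:move}
  (A-u_j)\,\bar F_\pi=-\ell_{j,j+1}\;\tau_j\bar F_{f_j\pi}.
\end{equation}
We claim that {\em if $b\ge3$ is a left endpoint of $\pi$, then $\ell_{ab}$
divides $\bar F_\pi$ whenever $1\le a<b$.} The proof is by induction on $b$,
for all $\pi$ at once, and the case $b=3$ has just been done. For $b>3$ put
$j=b-1$. Since $b$ is a left endpoint of $\pi$, we have $\pi(j)\ne j+1$, and
$j$ is a left endpoint of $f_j\pi$. By induction $\ell_{aj}$ divides
$\bar F_{f_j\pi}$ for $a<j$. Equation \eqref{eqn:move} turns this into the
factor $\ell_{ab}$ of $\bar F_\pi$, and supplies the factor $\ell_{jb}$ as
well.

\smallskip
{\em Counting endpoints.}
Let $\rho$ be any link pattern. It has $n$ right endpoints, while $\pi$ has
only $n-1$ right endpoints other than $2$. So $\rho$ has a chord $(a,b)$ such
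that either $b=2$, or $b\ge3$ is a left endpoint of $\pi$. In both cases
$\ell_{ab}$ divides $\bar F_\pi$, so $F_\pi$ vanishes on $L_\rho$. By
Proposition~\ref{prop:interp}(2), $F_\pi=0$. This proves the $e_i$ equation.

\subsection{Uniqueness}
Let $\Phi$ be a nonzero polynomial solution of the $q$KZ equation, and
consider the rational functions $y_\pi:=\bar\Phi_\pi/\Pi_\pi$. Setting $C=0$
in \eqref{eqn:f} and \eqref{eqn:e} shows that the $\bar\Phi_\pi$ obey the same
relations \eqref{eqn:tauPi} as the $\Pi_\pi$. So $\tau_iy_\pi=y_{f_i\pi}$ for
all $i$ and $\pi$, and therefore
\begin{equation}\label{eqn:equiv}
  y_{w\pi w^{-1}}=y_\pi(z_{w(1)},\ldots,z_{w(N)})
  \qquad\text{for every permutation $w$ of $\{1,\ldots,N\}$.}
\end{equation}
The denominator of each $y_\pi$ divides $\prod_{a<b}(A+z_a-z_b)$. Taking $w$
to be the reversal, we see that it also divides $\prod_{a<b}(A+z_b-z_a)$.
These products are coprime, so $y_\pi$ is a polynomial.

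Both $\Phi$ and $\Psi$ satisfy \eqref{eqn:rot}, and $\epsilon=2A$ at $C=0$.
Together with \eqref{eqn:equiv} this gives
\[
  y_\pi(z_2,\ldots,z_N,z_1+2A)=y_{r\pi}=y_\pi(z_2,\ldots,z_N,z_1).
\]
So each polynomial $y_\pi$ is periodic in its last argument, and hence
independent of it. By \eqref{eqn:equiv} the $y_\pi$ are then independent of
all the $z_a$. Since all link patterns are conjugate, they are equal to a
single $y\in\CC[A]$.

Thus $\Phi=y\Psi+C\Phi'$, where $\Phi'$ is a polynomial solution that is zero
or of lower degree than $\Phi$. By induction on the degree,
$\Phi\in\CC[A,B]\,\Psi$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
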